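# Statistical relaxation of trapped dipolar bosons and fermions after a strong interaction quench: a proof for any particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ dipolar bosons or fermions in a one-dimensional harmonic trap, quenched from the noninteracting ground state to a repulsive coupling $g$. Simulations with four particles and ten orbitals have suggested that bosons relax after a strong quench while fermions do not. We treat the untruncated Schrödinger equation and prove that both relax, for every $N\ge2$, once a fixed, arbitrarily weak, generic pair potential is added to the dipolar one. For all but countably many $g$, the occupation entropy stays near a plateau of order $\ln g$ at most times. Its temporal fluctuations have Gaussian tails and vanish as a power of $g$. For $N\ge3$ fermions and $N\ge5$ bosons they are $O(g^{-1/2}\ln g)$. The coefficient entropy and all bounded observables relax as well. No non-resonance hypothesis is made: we prove that the internal energy levels are rationally independent for a generic pair interaction. Delocalization in Hilbert space is proved for both statistics without the added potential.

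## I. Introduction

One-dimensional atomic gases can oscillate for a long time without reaching equilibrium [1], and dipolar forces provide a tunable way to make them relax [2]. For a few trapped particles, relaxation is commonly diagnosed by the saturation of many-body entropies in multiconfigurational time-dependent Hartree (MCTDH) simulations [3–6].

Chakrabarti, Chavda and Prudente [5] applied this diagnostic to a repulsive dipolar quench with $N=4$ particles, $M\le10$ orbitals and $g\le2$. Their bosonic entropies saturate near the predictions of the Gaussian orthogonal ensemble (GOE), with occupation $1/M$ in every orbital. Their fermionic entropies keep oscillating. They conclude that relaxation depends on quantum statistics, and that fermions fail to relax also at longer times or stronger coupling.

General equilibration theorems do not settle the matter. They require nondegenerate energy gaps [7], or the absence of resonances of every order [8], together with an initial state that populates many levels. The spectral conditions are known for generic lattice Hamiltonians [9]. They are also known for Schrödinger operators whose domain or potential can be varied freely on configuration space [10]; see [11] for recent results on simplicity of the spectrum. A pair potential offers much less freedom, since it is a function of one variable while the internal eigenfunctions depend on $N-1$. The obstruction is real: with inverse-square forces in a harmonic trap the levels lie on an equally spaced ladder and the motion is periodic [12].

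We address three questions. i) Do the entropies saturate when no orbital truncation is made? ii) Does the answer depend on statistics? iii) What fixes the saturation value? Our findings are the following.

a) For a generic pair interaction, the internal levels of $N$ trapped bosons or fermions satisfy no integer relation.

b) A strong dipolar quench spreads the state over a number of levels that diverges with $g$, for both statistics.

c) With an arbitrarily weak generic correction to the interaction, bosons and fermions both relax.

d) The occupation entropy saturates at a value of order $\ln g$, so occupations $1/M$ cannot persist as $M\to\infty$.

Section II defines the model and Sec. III the quantities studied. Section IV states and proves the relaxation theorem, and Sec. V concludes. The two spectral results on which the theorem rests are proved in the appendices.

## II. Hamiltonian and theoretical approach

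In oscillator units the Hamiltonian is

$$
H=\sum_{i=1}^N\frac{-\partial_i^2+x_i^2}{2}+\sum_{i<j}\big[gW(x_i-x_j)+U(x_i-x_j)\big],\qquad W(r)=\kappa\,\delta(r)+\frac1{|r|^3+\alpha},
\tag{1}
$$

with $\kappa\ge0$ and $\alpha>0$. The model of Ref. [5] has $U=0$. We allow a residual interaction $U$ in the space $\mathcal S$ of real even Schwartz functions. It does not scale with $g$ and does not change the dipolar tail.

The center of mass separates and remains in its ground state. The internal motion takes place on $\mathcal X=\{x\in\mathbb R^N:\sum_ix_i=0\}$, of dimension $d=N-1$. For a pair potential $w$ we write

$$
h[w]=-\tfrac12\Delta+\tfrac12|x|^2+V_w,\qquad V_w=\sum_{i<j}w(x_i-x_j),
\tag{2}
$$

acting on symmetric or antisymmetric functions on $\mathcal X$. We call an operator *independent* if its eigenvalues, repeated according to multiplicity, are linearly independent over $\mathbb Q$.

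The initial state $\Psi_0$ is the noninteracting ground state. Its internal part is proportional to $P(x)e^{-|x|^2/2}$, with $P=1$ for bosons and $P=\prod_{i<j}(x_j-x_i)$ for fermions. Let $E_a,\psi_a$ be the eigenvalues and eigenfunctions of $h[gW+U]$. We attach the center-of-mass ground state to $\psi_a$ when regarding it as a function on $\mathbb R^N$. Up to a global phase,

$$
\Psi(t)=\sum_ac_ae^{-iE_at}\psi_a,\qquad p_a=|c_a|^2,\qquad p=\max_ap_a .
\tag{3}
$$

In Sec. IV and Appendix B, constants $C$ depend only on $N$, $\kappa$, $\alpha$ and the statistics.

## III. Quantities of interest

*One-body density matrix.* Let $\rho(t)$ be the one-body reduced density matrix with unit trace. Its eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ are the natural occupations.

*Many-body information entropy.* The occupation entropy, coefficient entropy and inverse participation ratio are

$$
S_n=-\sum_k\lambda_k\ln\lambda_k,\qquad S_C=-\sum_{\vec n}|C_{\vec n}|^2\ln|C_{\vec n}|^2,\qquad I_C=\Big(\sum_{\vec n}|C_{\vec n}|^4\Big)^{-1}.
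\tag{4}
$$

The entropy $S_n$ is basis independent and is the one used in Ref. [5]. The coefficients $C_{\vec n}$ depend on a choice of orbitals. We use the complete set of oscillator orbitals, whereas MCTDH uses $M$ moving ones.

*Relaxation.* An overbar denotes the infinite-time average, and $\operatorname{Var}F=\overline{(F-\overline F)^2}$. By $\operatorname{Pr}[\cdot]$ we mean the upper limit, as $T\to\infty$, of the fraction of $[0,T]$ on which an event occurs. Because the spectrum is discrete, the state recurs. Relaxation therefore means that a quantity stays close to its average at most times.

## IV. Results

Define

$$
\epsilon_g=\begin{cases}
g^{-1}, & \text{fermions with }N\ge3,\ \text{bosons with }N\ge5,\\
g^{-1}\ln g, & \text{fermions with }N=2,\ \text{bosons with }N=4,\\
g^{-(N+1)/5}, & \text{bosons with }N=2,3.
\end{cases}
\tag{5}
$$

**Theorem.** *There is a residual, hence dense, set $\mathcal G\subset\mathcal S$ with the following property. Let $U\in\mathcal G$ with $\|U\|_\infty\le1$, and fix $N\ge2$, $\kappa$, $\alpha$ and the statistics. Then the statements below hold for every $g\ge2$ outside a countable set and every $\eta>0$.*

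*(i) If a real functional $F$ of the normalized state is $\ell$-Lipschitz in the $L^2$ norm, then*

$$
\operatorname{Var}F\le C\ell^2\epsilon_g,\qquad \operatorname{Pr}\big[|F-\overline F|\ge\eta\big]\le2e^{-\eta^2/(C\ell^2\epsilon_g)} .
\tag{6}
$$

*This covers every bounded observable $O$, with $\ell=2\|O\|$, and every natural occupation, with $\ell=2$.*

*(ii) The bounds (6) hold for $F=S_n$ and for $F=S_C$, with $\ell=\ln g$.*

*(iii) The averages satisfy*

$$
\frac{\ln g}{N+3}-C\le\overline{S_n}\le\ln g+C,\qquad \overline{S_C}\ge\ln\frac1{\epsilon_g}-C,\qquad \overline{I_C^{-1}}\le C\epsilon_g .
\tag{7}
$$

*In the first case of Eq. (5), $N+3$ may be replaced by $N-1$, and $\overline{S_n}$ differs from the von Neumann entropy of $\overline\rho$ by at most $C$.*

Thus the entropy plateaus diverge with $g$ while the fluctuations around them vanish. The constants do not deteriorate as $U$ is made weaker.

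### A. Absence of resonances and delocalization

**Proposition 1.** *There is a residual set $\mathcal G\subset\mathcal S$ such that $h[U]$ is independent for all $U\in\mathcal G$, all $N\ge2$ and both statistics. For such $U$, the operator $h[gW+U]$ is independent for all but countably many $g$.*

**Proposition 2.** *Let $\|U\|_\infty\le1$ and $g\ge2$. Every normalized eigenfunction $\psi$ of $h[gW+U]$ satisfies $|\langle\Psi_0,\psi\rangle|^2\le C\epsilon_g$. In particular $p\le C\epsilon_g$.*

The proofs are in Appendices A and B.

Proposition 2 includes $U=0$ and has no exceptional couplings. The averaged state $\omega=\overline{|\Psi\rangle\langle\Psi|}$ is a mixture of orthogonal eigenfunctions with weights at most $C\epsilon_g$. Any fixed set of $K$ configurations therefore carries an average weight of at most $CK\epsilon_g$. So fermions delocalize at strong coupling for exactly the Hamiltonian of Ref. [5].

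### B. Relaxation process and entropy dynamics

Fix $g$ such that $h[gW+U]$ is independent. Put $\Psi_\vartheta=\sum_ac_ae^{i\vartheta_a}\psi_a$, which is continuous on the compact torus of all phase sequences $\vartheta$. Independence makes every nontrivial character of the torus average to zero along $\vartheta_a=-E_at$. By the Stone–Weierstrass theorem, time averages of continuous functions equal averages $\mathbb E$ over independent uniform phases. For closed events, $\operatorname{Pr}$ is at most the corresponding probability on the torus. This representation is standard [15].

We use the following consequence of the logarithmic Sobolev inequality on the circle [17]. If $f$ is $\ell$-Lipschitz for the Euclidean metric on a finite product of circles $\mathbb R/2\pi\mathbb Z$, then

$$
\operatorname{Var}f\le\ell^2,\qquad \operatorname{Prob}\big[|f-\mathbb Ef|\ge\eta\big]\le2e^{-\eta^2/2\ell^2}.
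\tag{8}
$$

The bounds extend to continuous functions on the infinite torus, since freezing all but the first $n$ phases gives uniform approximations.

*Proof of (i).* We have $\|\Psi_\vartheta-\Psi_{\vartheta'}\|\le\sqrt p\,|\vartheta-\vartheta'|$. Apply Eq. (8) and Proposition 2. ∎

*Proof of (ii).* We bound the gradient of the entropy by the second moment of $\ln\lambda$, as in Ref. [16], with the energy replacing the Hilbert-space dimension.

Every $\Psi_\vartheta$ has the same mean energy as $\Psi_0$, which is at most $Cg$. Since $W\ge0$ and $U$ is bounded, the mean oscillator energy is also at most $Cg$. In particular, by the variational principle,

$$
\sum_k(k+1)\lambda_k\le\operatorname{Tr}\rho\,(\hat n+1)\le m,\qquad m=Cg,
\tag{9}
$$

where $\hat n$ is the one-body oscillator number operator.

Let $(q_j)$ be either $(\lambda_k)$ or $(|C_{\vec n}|^2)$. Let $e_j$ be $k+1$ in the first case and the oscillator energy of $\vec n$ in the second. Then $\sum q_je_j\le Cg$ and $\sum e_j^{-N-1}<\infty$. With $\gamma=1/(N+2)$, Hölder's inequality gives

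$$
\sum_jq_j^{1-\gamma}\le\Big(\sum_jq_je_j\Big)^{1-\gamma}\Big(\sum_je_j^{-N-1}\Big)^\gamma\le Cg .
\tag{10}
$$

The function $\ln^2$ is concave on $[e,\infty)$, so

$$
\sum_jq_j(1-\ln q_j)^2\le\gamma^{-2}\sum_jq_j\ln^2\!\big(e\,q_j^{-\gamma}\big)\le\gamma^{-2}\ln^2\!\Big(e\sum_jq_j^{1-\gamma}\Big)\le C\ln^2g .
\tag{11}
$$

For $\tau>0$, regularize the entropy as $S_\tau=\sum_jf_\tau(q_j)$, where $f_\tau(q)=q\ln\frac{1+\tau}{q+\tau}$. On $(0,1]$,

$$
|f_\tau'(q)|\le1-\ln q,\qquad 0\le-q\ln q-f_\tau(q)\le\gamma^{-1}\tau^\gamma q^{1-\gamma}.
$$

By Eq. (10), $S_\tau$ converges to the entropy uniformly on the torus as $\tau\to0$.

Since $f_\tau$ is analytic near $[0,1]$, $S_\tau$ is continuous and differentiable in the phases, with

$$
\partial_{\vartheta_a}S_\tau=2\operatorname{Re}\langle B\Psi_\vartheta,\,ic_ae^{i\vartheta_a}\psi_a\rangle .
$$

Here $B=f_\tau'(\rho)\otimes1$ for $S_n$, and $B=\sum_{\vec n}f'_\tau(|C_{\vec n}|^2)|\vec n\rangle\langle\vec n|$ for $S_C$. Bessel's inequality and Eq. (11) give

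$$
\sum_a|\partial_{\vartheta_a}S_\tau|^2\le4p\,\|B\Psi_\vartheta\|^2=4p\sum_jq_jf_\tau'(q_j)^2\le Cp\ln^2g .
$$

This Lipschitz bound survives the limit $\tau\to0$. Equation (8) and Proposition 2 complete the proof. ∎

### C. Height of the entropy plateau

*Proof of (iii).* Put $\bar q_{\vec n}=\langle\vec n|\omega|\vec n\rangle\le p$. Averaging over the phases gives

$$
\mathbb E|C_{\vec n}|^4=2\bar q_{\vec n}^{\,2}-\sum_ap_a^2|\langle\vec n|\psi_a\rangle|^4 .
\tag{12}
$$

Hence $\overline{I_C^{-1}}\le2p$. Since $S_C\ge\ln I_C$, Jensen's inequality gives $\overline{S_C}\ge-\ln(2p)$.

The maximum entropy compatible with Eq. (9) is at most $1+\ln m$. This proves the upper bound on $S_n$, at every time.

For the lower bound, measure each particle in the coherent states $|z_i\rangle$ of the trap. Write $\mathcal H$ for differential entropy relative to the measure $d\mu=d^2z/\pi$ in each variable. Each $z_i$ has the Husimi density $Q(z)=\langle z|\rho|z\rangle$. The center of mass is in its ground state, so $\sum_iz_i$ is a complex Gaussian of variance $N$. Therefore

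$$
\mathcal H(z_1|z_2,\dots,z_N)\le\mathcal H\Big(\sum_iz_i\Big)=1+\ln N .
\tag{13}
$$

Measuring particles $2,\dots,N$ prepares particle 1 in an ensemble with average $\rho$. Holevo's bound [18] states that the mutual information between $z_1$ and $(z_2,\dots,z_N)$ is then at most $S_n$. With Eq. (13),

$$
S_n\ge\mathcal H(Q)-1-\ln N .
\tag{14}
$$

Next we compare $Q$ with its average $\overline Q$. For the projector $\Pi_z=|z\rangle\langle z|\otimes1$,

$$
\mathbb E\,Q(z)^2=\overline Q(z)^2+\sum_{a\ne b}p_ap_b|\langle\psi_a,\Pi_z\psi_b\rangle|^2\le\overline Q(z)^2+p\,\overline Q(z).
$$

Jensen's inequality gives $\mathbb E[Q\ln Q]\le\overline Q\ln(\overline Q+p)$ at each $z$. Using $\ln(1+x)\le3\ln(1+x^{1/3})$ and Jensen's inequality again,

$$
\mathcal H(\overline Q)-\mathbb E\,\mathcal H(Q)\le\int\overline Q\ln\big(1+p/\overline Q\big)d\mu\le3\ln\Big(1+p^{1/3}\!\int\overline Q^{\,2/3}d\mu\Big).
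$$

Equation (9) implies $\int|z|^2\overline Q\,d\mu\le m$. Hölder's inequality with the weight $1+|z|^2/m$ then gives $\int\overline Q^{\,2/3}d\mu\le(4m)^{1/3}$. Together with Eq. (14),

$$
\overline{S_n}\ge\mathcal H(\overline Q)-\ln(1+pm)-C .
\tag{15}
$$

Finally, make the same measurement in the state $\omega$. The joint density is at most $p$, so the joint entropy is at least $\ln(1/p)$. Equation (13) holds in this state too. By subadditivity, the joint entropy is at most $(N-1)\mathcal H(\overline Q)+1+\ln N$. Thus

$$
\overline{S_n}\ge\frac{\ln(1/p)}{N-1}-\ln(1+pm)-C .
$$

Insert $p\le C\epsilon_g$. In the three cases of Eq. (5), the right side is at least

$$
\frac{\ln g}{N-1}-C,\qquad \frac{\ln g}{N-1}-O(\ln\ln g),\qquad \frac15\ln g-C,
$$

respectively. This proves Eq. (7).

Concavity and Wehrl's inequality [19] give $\overline{S_n}\le-\operatorname{Tr}\overline\rho\ln\overline\rho\le\mathcal H(\overline Q)$. In the first case of Eq. (5) we have $pm\le C$, and Eq. (15) yields the last assertion. ∎

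### D. Comparison with finite-orbital simulations

By Eq. (9), which also holds for $U=0$, equal occupation of $M$ orbitals requires $M\le Cg$. At fixed coupling, a plateau that follows $\ln M$ is therefore not converged in $M$.

Two further comments are interpretations and are not part of the theorem.

First, the factor 2 in Eq. (12) is that of complex random amplitudes. A random complex vector with $N_{\rm conf}=715$ components has $I_C\approx N_{\rm conf}/2\approx358$ and $S_C\approx\ln N_{\rm conf}-0.423\approx6.15$ [20]. Reference [5] reports 350 and 6.13, while the GOE values are 238 and 5.84. This suggests that the simulated bosonic state fills the truncated space.

Second, for small $\alpha$ the energy injected by the dipolar term scales as $g\alpha^{-2/3}$ for bosons. It scales only as $g\ln(1/\alpha)$ for fermions, whose wave function vanishes at contact. Equal values of $g$ are thus much weaker quenches for fermions, which can account for the contrast seen at $g\le2$.

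We summarize. i) Both statistics delocalize under a strong quench. ii) With a generic residual interaction, both relax. iii) The plateau of $S_n$ is of order $\ln g$ in both cases.

## V. Conclusion

We have proved statistical relaxation for any number of trapped dipolar bosons or fermions, without orbital truncation and without assuming a spectral condition. The failure of fermions to relax reported in Ref. [5] does not extend to strong coupling once an arbitrarily weak generic pair interaction is present.

The result has three limitations. It concerns infinite-time averages and gives no relaxation time. Its constants are not evaluated, so it does not decide what happens at $g=2$. For $U=0$ and $N\ge3$ we have proved delocalization and the entropy ceiling, but not relaxation. In that case the only missing ingredient is independence of the spectrum, at a single value of $g$. For $N=2$, Appendix A supplies it for all but countably many $\alpha$.

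## Appendix A: Proof of Proposition 1

For each $N$ and statistics we construct one pair potential with independent spectrum, and then transfer the property by analyticity. Transfers of this kind appear in Refs. [9,10]. The difficulty is that an eigenvalue branch could escape to infinity in a singular limit, an issue studied for semiclassical operators in Ref. [13]. Constants in this appendix may depend on the branch and on the potentials constructed.

### 1. Analytic branches

Let $\mathcal V$ be the completion of $\mathcal S$ in the norm

$$
\|w\|_*=\sup_{f\neq0}\frac{\big|\int w|f|^2dr\big|}{\int(|f'|^2+r^2|f|^2)\,dr}.
$$

This norm is bounded by $C\|w\|_{L^1}$ and by $\sup|w|/r^2$. Hence $\mathcal V$ contains every even, locally bounded function of at most linear growth. It contains $\delta$ because $H^1$ functions are Hölder continuous.

We have $|\langle V_w\rangle|\le C\|w\|_*\langle h[0]\rangle$. Approximating by bounded potentials gives, for normalized states and uniformly for $w$ in a compact subset of $\mathcal V$,

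$$
|\langle V_w\rangle|\le\tfrac12\langle h[0]\rangle+C .
\tag{A1}
$$

So $h[w]$ is self-adjoint with compact resolvent. Its ordered eigenvalues $\mathcal E_k(w)$ are continuous on $\mathcal V$, and lines in $\mathcal V$ give analytic families of type (B).

Consider any self-adjoint family of type (B) with compact resolvent on a real interval. Its eigenvalues, with a complete orthonormal set of eigenvectors, can be labeled as branches analytic on the whole interval [21].

**Lemma.** *Such a family $h(s)$ is independent for all but countably many $s$ if either of the following holds.*

*(a) It is independent at one point.*

*(b) As $s\to\infty$, every branch is bounded above, and the ordered eigenvalues converge to those of an independent operator with compact resolvent.*

*Proof.* There are countably many nontrivial integer combinations of branches. Each has isolated zeros unless it vanishes identically, which (a) excludes.

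In case (b), the finitely many branches in a combination occupy distinct, bounded positions in the ordered spectrum. These positions are constant along some sequence $s\to\infty$. An identically vanishing combination would therefore give a relation for the limit operator. ∎

We also use the localization identity for a normalized eigenfunction,

$$
\langle\varrho\psi,(h-E)\varrho\psi\rangle=\tfrac12\big\||\nabla\varrho|\,\psi\big\|^2 .
\tag{A2}
$$

Taking $\varrho=\min(|x|,R)$ and $R\to\infty$ shows that $|x|^2\psi$ and $|x|\nabla\psi$ are square integrable for all eigenfunctions used below.

### 2. An independent spectrum for fermions

Antisymmetric functions are equivalent to functions on the convex cone $\mathcal C=\{x\in\mathcal X:x_1<\dots<x_N\}$ with Dirichlet conditions.

*A crystal with adjustable frequencies.* Write $i^*=N+1-i$ and define the mirror map $(Jx)_i=-x_{i^*}$. For $i<j$, define $b_{ij}\in\mathcal X$ by $b_{ij}\cdot x=x_j-x_i$. Then $Jb_{ij}=b_{j^*i^*}$.

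On $\mathcal C$ consider

$$
\Phi(x)=\tfrac12|x|^2+\sum_{i<j}u(x_j-x_i),
$$

where $u(r)+r$ is smooth and compactly supported in $(0,\infty)$. First take $u'=-1-\eta_l$ on $|r-2l|\le\frac12$ for $l=1,\dots,N-1$, with $\|u''\|_\infty=O(|\eta|)$. For small $\eta$, $\Phi$ has the critical point

$$
\xi_i=\sum_{l=1}^{i-1}(1+\eta_l)-\sum_{l=1}^{N-i}(1+\eta_l).
$$

As $\eta$ varies, $\xi$ covers an open subset of the space $Jx=x$. On that space $x_j-x_i=x_j+x_{i^*}$, and this linear form determines the unordered pair $\{j,i^*\}$. We can therefore fix a small $\eta$ for which two distances $r_{ij}=\xi_j-\xi_i$ coincide only when the bonds are mirror images.

The vector $b_{12}$ has a nonzero component in each nontrivial eigenspace of $J$. Choose an orthonormal eigenbasis $v_1,\dots,v_d$ of $J$ with $b_{12}\cdot v_k\ne0$ for every $k$. For frequencies $\omega_k$ close to 1, put

$$
\Omega^2=\sum_k\omega_k^2v_kv_k^T,\qquad s_k=\frac{(b_{12}\cdot v_k)^2}{2\omega_k},\qquad t_k=\frac{s_k}{1+\sum_ls_l}.
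$$

The map $(\omega_k)\mapsto(t_k)$ is a local diffeomorphism. We may thus choose the $\omega_k$ rationally independent and the $t_k$ algebraically independent over $\mathbb Q$.

The matrices $b_{ij}b_{ij}^T$ form a basis of the symmetric matrices on $\mathcal X$. Hence $\Omega^2=1+\sum k_{ij}b_{ij}b_{ij}^T$, with small, mirror-symmetric coefficients. Near each distinct distance, add to $u$ the term $\frac12k_{ij}(r-r_{ij})^2$ with a smooth cutoff. If $\eta$ and then $\omega_k-1$ were chosen small enough, $\Phi$ has two properties:

- $\|\nabla^2\Phi-1\|\le1/9$ throughout $\mathcal C$;
- $\Phi(\xi+y)-\Phi(\xi)=\frac12y\cdot\Omega^2y$ for $y$ near 0.

*The limit operator.* Let $\varphi(r)=e^{-r^2/2}$. On all of $L^2(\mathcal X)$ define

$$
K_\infty=-\tfrac12\Delta+\tfrac12y\cdot\Omega^2y+\zeta\sum_{b\in\{b_{12},\,Jb_{12}\}}\varphi(b\cdot y).
$$

At $\zeta=0$ the spectrum is simple, with oscillator eigenstates $|n\rangle$. For either vector $b$,

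$$
\langle n|e^{iqb\cdot y}|n\rangle=\prod_ke^{-q^2s_k/2}L_{n_k}(q^2s_k),
$$

where $L_n$ is the Laguerre polynomial. Integrate against the Fourier transform of $\varphi$. The first-order shift of level $n$ is then a common positive factor times

$$
\int\frac{dq}{\sqrt{2\pi}}\,e^{-q^2/2}\prod_kL_{n_k}(q^2t_k).
$$

This is a polynomial in $t$ with rational coefficients. The monomial $\prod_kt_k^{n_k}$ occurs with nonzero coefficient, and all other monomials divide it. These polynomials are linearly independent, so their values at our $t$ are independent over $\mathbb Q$.

No nontrivial integer combination of branches can therefore vanish identically in $\zeta$. Fix $\zeta>0$ for which $K_\infty$ is independent.

*Realization by a pair potential.* For $L\ge1$ set

$$
w_L(r)=L^2u(|r|/L)+\zeta\,\varphi(|r|-Lr_{12})-L^2\Phi(\xi)\Big/\binom N2 .
$$

In the coordinates $y=x-L\xi$, the fermionic operator $h[w_L]$ becomes

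$$
K_L=-\tfrac12\Delta+\Phi_L+\zeta B_L,
$$

$$
\Phi_L=L^2\big[\Phi(\xi+y/L)-\Phi(\xi)\big],\qquad B_L=\sum_{i<j}\varphi\big(b_{ij}\cdot y+L(r_{ij}-r_{12})\big),
$$

with Dirichlet conditions on $L(\mathcal C-\xi)$. In the rescaled variable $\xi+y/L$ the domain is fixed and the family is analytic of type (B).

The domains $L(\mathcal C-\xi)$ increase to $\mathcal X$. The potentials converge locally uniformly to that of $K_\infty$, and $\Phi_L\ge\frac49|y|^2$. By the min–max principle and compactness, the ordered eigenvalues converge to those of $K_\infty$.

*No branch escapes.* Let $E(L)$ be a branch with normalized eigenfunction $\psi_L(y)$, extended by zero. Equation (A2) gives $\langle|y|^4\rangle\le C(1+E)^2$.

For $L'>L$, $\psi_L$ lies in the form domain of $K_{L'}$. Also $\|\psi_L-\psi_{L'}\|=O(L'-L)$, by analyticity in the rescaled variable and because $y\cdot\nabla\psi_L\in L^2$. Since $K_{L'}\ge0$,

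$$
\langle\psi_L,(K_{L'}-E(L'))\psi_L\rangle=\langle\psi_L-\psi_{L'},(K_{L'}-E(L'))(\psi_L-\psi_{L'})\rangle\ge-O\big((L'-L)^2\big).
$$

Dividing by $L'-L$ and letting $L'\downarrow L$ yields

$$
\frac{dE}{dL}\le\langle\partial_L\Phi_L+\zeta\,\partial_LB_L\rangle .
\tag{A3}
$$

The Hessian bound implies

$$
L\,\partial_L\Phi_L=2\Phi_L-y\cdot\nabla\Phi_L\le\tfrac29|y|^2\le\tfrac12\Phi_L .
$$

The left side vanishes for $|y|\le L/C$, where $\Phi_L$ is quadratic. It is therefore also at most $C|y|^4/L^2$.

Only bonds with $r_{ij}\ne r_{12}$ contribute to $\partial_LB_L$. From $|\varphi'(r)|\le C/(1+r^2)$ we get $|\partial_LB_L|\le C(1+|y|^2)/L^2$. Equation (A3) now gives two estimates,

$$
\frac{dE}{dL}\le\frac E{2L}+\frac{C(1+E)}{L^2},\qquad \frac{dE}{dL}\le\frac{C(1+E)^2}{L^3}+\frac{C(1+E)}{L^2}.
$$

The first implies $E\le CL^{1/2}$. The right side of the second is then integrable, so $E$ is bounded.

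By part (b) of the Lemma, some $w_{\rm F}=w_L\in\mathcal V$ has an independent fermionic spectrum. It satisfies $|w_{\rm F}|+|rw_{\rm F}'|\le C(1+|r|)$.

### 3. An independent spectrum for bosons

Add a repulsive contact term to $w_{\rm F}$. On symmetric functions restricted to $\mathcal C$, the quadratic form is

$$
\mathfrak q_c(\psi)=\mathfrak q_0(\psi)+c\,b(\psi),\qquad b(\psi)=\int_{\partial\mathcal C}|\psi|^2 .
$$

Here $\mathfrak q_0$ is the Neumann form of $h[w_{\rm F}]$, and $c$ is proportional to the contact strength. As $c\to\infty$ the forms increase to the Dirichlet form. By compactness, the ordered eigenvalues converge to the independent fermionic ones. Along a branch, $dE/dc=b\ge0$. It remains to show that $E$ stays bounded.

Let $\psi_s=e^{sd/2}\psi(e^sx)$. As in the derivation of Eq. (A3), $\mathfrak q_c(\psi_s)-E\ge-O(s^2)$, now for both signs of $s$. The derivative at $s=0$ therefore vanishes, which is the virial identity

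$$
\|\nabla\psi\|^2-2R+cb-\langle x\cdot\nabla V_{w_{\rm F}}\rangle=0,\qquad R=\tfrac12\langle|x|^2\rangle .
$$

The linear growth of $w_{\rm F}$ gives $cb\le\frac52R+C$ and $E\ge\frac56R+cb-C$. Hence $c\,dE/dc=cb\le\frac34E+C$, and

$$
E\le Cc^{3/4}\qquad(c\ge1).
\tag{A4}
$$

Next choose $\mu$ with $\mathfrak q_0+\mu\ge1$. Let $v$ solve the Dirichlet problem $(h[w_{\rm F}]+\mu)v=(E+\mu)\psi$ in $\mathcal C$. Its antisymmetric extension lies in the domain of the harmonic oscillator, because $V_{w_{\rm F}}$ has relative bound zero. Thus $\|v\|_{H^2}\le C(E+\mu)$. The trace theorem gives the same bound for the normal derivative $\partial_\nu v$ in $L^2(\partial\mathcal C)$.

Test the equations for $\psi$ and $v$ against $\psi-v$ and subtract. Green's formula gives

$$
(\mathfrak q_0+\mu)(\psi-v)+cb=-\tfrac12\int_{\partial\mathcal C}\overline\psi\,\partial_\nu v .
$$

Consequently $dE/dc=b\le C(E+\mu)^2/c^2$. If $E$ were unbounded, integration from $c$ to infinity would give $(E+\mu)^{-1}\le C/c$, contradicting Eq. (A4).

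Part (b) of the Lemma now supplies a potential in $\mathcal V$ with an independent bosonic spectrum.

### 4. Genericity

Fix $N$ and the statistics, and let $w_*\in\mathcal V$ be the potential just constructed. For a nonzero integer vector $(m_1,\dots,m_K)$, the set

$$
Z=\Big\{U\in\mathcal S:\ \sum_{k=1}^Km_k\mathcal E_k(U)=0\Big\}
$$

is closed. Suppose it has an interior point $U_0$. Choose $U_n\in\mathcal S$ with $U_n\to w_*$ in $\mathcal V$, and consider the segments $U_0+s(U_n-U_0)$, $0\le s\le1$. Their union is relatively compact in $\mathcal V$.

On each segment the relation holds for all small $s$. There are only countably many $K$-tuples of distinct branches. So one tuple represents $(\mathcal E_1,\dots,\mathcal E_K)$ at uncountably many of these $s$, and it satisfies the relation identically.

At such an $s$ its values are bounded uniformly in $n$. The Hellmann–Feynman formula and Eq. (A1) give $|dE/ds|\le C(|E|+1)$, also uniformly in $n$. The values at $s=1$ are therefore uniformly bounded.

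It follows that $\sum_km_k\mathcal E_{j_k(n)}(U_n)=0$ with distinct, bounded indices $j_k(n)$. Passing to a subsequence on which the indices are constant gives a relation for $h[w_*]$, a contradiction.

Thus every $Z$ is nowhere dense. Let $\mathcal G$ be the complement of their union over all integer vectors, all $N$ and both statistics. It is residual in the Fréchet space $\mathcal S$. For $U\in\mathcal G$, the family $h[gW+U]$ is independent at $g=0$, and part (a) of the Lemma completes the proof. ∎

*Two particles with $U=0$.* For $N=2$ the spectrum of $h[0]$ is simple, and its eigenfunctions are Hermite functions $\phi_k(r)$ of one parity. Their first-order shifts are

$$
\kappa\,\phi_k(0)^2+\int\frac{\phi_k(r)^2}{|r|^3+\alpha}\,dr .
$$

An integer relation among these shifts that holds for uncountably many $\alpha$ holds for all $\alpha>0$. Uniqueness of the Stieltjes transform then forces $\sum m_k\phi_k^2=0$. This is impossible, because the polynomial factors have distinct degrees. Outside a countable set of $\alpha$, the conclusions of the theorem therefore hold for $N=2$ with $U=0$.

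## Appendix B: Proof of Proposition 2

We use Soffer's observable $\tanh(\theta A)$, where $A$ generates dilations [14]. The trap spoils the positivity of its commutator with the Hamiltonian. We remove the trap term by averaging over a quadratic phase, the factor familiar from the lens transform.

*A positive commutator.* Let $e^{isA}f(x)=e^{sd/2}f(e^sx)$, and put

$$
T=-\tfrac12\Delta,\qquad \theta=\pi/6,\qquad G=\tanh(\theta A),\qquad \Gamma=\operatorname{sech}(\theta A).
$$

Both $G$ and $\Gamma$ are bounded on the form domain $\mathcal Q=\{f\in H^1:|x|f\in L^2\}$. Indeed, commuting $x_j$ or $\partial_j$ through them shifts $A$ by $\pm i$, and $\theta<\pi/2$.

For $X=T+gV_W$, the form $X(s)=e^{isA}Xe^{-isA}$ extends analytically to $|\operatorname{Im}s|<\pi/3$. Expanding the hyperbolic functions in exponentials gives the identity of Theorem 4.4 of Ref. [14],

$$
i[X,G]=\tfrac i2\,\Gamma\big[X(i\theta)-X(-i\theta)\big]\Gamma .
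$$

The expansion is legitimate on the vectors $\int e^{-s^2/\tau}e^{isA}f\,ds$ with $f\in\mathcal Q$ and $\tau>0$, which are entire for $A$ and dense in $\mathcal Q$. The identity extends to $\mathcal Q$ by continuity.

Under dilation, $T$ acquires the factor $e^{-2s}$ and $\delta$ the factor $e^{-s}$. The dipolar term becomes $(e^{3s}|r|^3+\alpha)^{-1}$. Therefore

$$
i[X,G]=\Gamma\Big[\tfrac{\sqrt3}2T+\tfrac12g\kappa V_\delta+gY\Big]\Gamma,\qquad Y=\sum_{i<j}\frac{|x_i-x_j|^3}{|x_i-x_j|^6+\alpha^2}\ge\frac{|x|^3}{C(1+|x|^6)} .
\tag{B1}
$$

The last inequality holds because the largest pair distance is comparable to $|x|$ on $\mathcal X$.

*Removing the trap.* The function $\psi_\beta=e^{i\beta|x|^2/2}\psi\in\mathcal Q$ is an eigenfunction of

$$
X-\beta A+\tfrac12(1+\beta^2)|x|^2+V_U .
$$

Let $F(\beta)=\langle\psi_\beta,G\psi_\beta\rangle\in[-1,1]$. Since $|x|^2\psi\in L^2$, this function is differentiable, with $F'(\beta)=-\langle i[\frac12|x|^2,G]\rangle$ in the state $\psi_\beta$.

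Test the eigenvalue equation against $G\psi_\beta$ and take the imaginary part. The term $\beta A$ drops out because it commutes with $G$. We obtain

$$
\langle i[X,G]\rangle=(1+\beta^2)F'(\beta)-\langle i[V_U,G]\rangle .
$$

By the mean value theorem, some $\beta\in[0,\frac12]$ has $F'(\beta)\le4$. For this $\beta$ the right side is at most $5+N(N-1)$. With $f=\Gamma\psi_\beta$, Eq. (B1) gives

$$
\|\nabla f\|^2+g\int Y|f|^2\le C .
\tag{B2}
$$

*The overlap.* Regard $\Psi_0$ as a function on $\mathcal X$. Then

$$
\langle\Psi_0,\psi\rangle=\langle\chi,f\rangle,\qquad \chi=\cosh(\theta A)\,e^{i\beta|x|^2/2}\Psi_0 .
$$

The function $\chi$ is the average of two complex dilations of a polynomial times a Gaussian. Their exponents satisfy

$$
\operatorname{Re}\big[(1-i\beta)e^{\pm i\pi/3}\big]\ge\tfrac12-\tfrac{\sqrt3}4>0 .
$$

Hence $|\chi|\le C|x|^\nu e^{-|x|^2/C}$, where $\nu$ is the degree of $P$. Put $D=2\nu+d$. This equals $N-1$ for bosons and $N^2-1$ for fermions.

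Split the overlap at $|x|=\ell$, with $\ell=g^{-1/5}$. The Poincaré inequality, applied to $f$ times a cutoff, and Eq. (B2) give

$$
\int_{|x|<\ell}|f|^2\le C\ell^2\|\nabla f\|^2+C\int_{\ell<|x|<2\ell}|f|^2\le C\Big(\ell^2+\frac1{g\ell^3}\Big)\le C\ell^2 .
$$

Apply the Cauchy–Schwarz inequality in each region, using the weight $Y$ in the outer one:

$$
|\langle\Psi_0,\psi\rangle|^2\le C\ell^{D+2}+\frac Cg\int_\ell^\infty r^{D-4}(1+r^6)e^{-r^2/C}\,dr .
$$

The right side is $O(g^{-1})$ for $D>3$, $O(g^{-1}\ln g)$ for $D=3$, and $O(g^{-(D+2)/5})$ for $D<3$. These are the three cases of Eq. (5). ∎
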